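# Ordinary double points on the theta-null divisor: a proof by a sum of cosines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grushevsky and Salvati Manni proved that $\theta_{\rm null}^{g-1}\subsetneq\theta_{\rm null}$: a vanishing even theta constant generally gives an ordinary double point of the theta divisor. We give a one-page proof that uses only the theta series and the implicit function theorem. The point is that $(1-g)\cos 2\pi w_1+\cos 2\pi w_2+\dots+\cos 2\pi w_g$ has an ordinary double point at the origin and is a limit of theta functions. We also show that the resulting theta divisors can be chosen to have no other singular point, and we deduce the inclusion $\theta_{\rm null}^{g-1}\subset\theta_{\rm null}\cap N_0'$.

## 1. Introduction

Let $\mathcal H_g$ be the Siegel upper half-space and $\mathcal A_g$ the moduli space of complex principally polarized abelian varieties (ppavs). For a characteristic $m=[\varepsilon,\delta]$ with $\varepsilon,\delta\in\{0,1\}^g$, put
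$$
\theta_m(\tau,z)=\sum_{p\in\mathbb Z^g+\varepsilon/2}e^{\pi i\,p^T\tau p+2\pi i\,p\cdot(z+\delta/2)},
\qquad
H_m(\tau)=\Big(\frac{\partial^2\theta_m}{\partial z_j\partial z_k}(\tau,0)\Big)_{j,k}.
$$
The characteristic is *even* if $\varepsilon\cdot\delta$ is even. In that case $\theta_m$ is an even function of $z$. Consider the closed subvarieties of $\mathcal A_g$
$$
\begin{aligned}
\theta_{\rm null}&=\{[\tau]:\ \theta_m(\tau,0)=0\text{ for some even }m\},\\
\theta_{\rm null}^{g-1}&=\{[\tau]:\ \theta_m(\tau,0)=\det H_m(\tau)=0\text{ for some even }m\}.
\end{aligned}
$$
The first consists of the ppavs whose theta divisor contains an even two-torsion point, which is necessarily singular. The second consists of those for which some such point is not an ordinary double point. Both are empty for $g=1$, so we assume $g\ge2$ throughout.

**Theorem 1.** *For every $g\ge2$ there is a $\tau\in\mathcal H_g$ at which exactly one even theta constant $\theta_m(\tau,0)$ vanishes, and $\det H_m(\tau)\neq0$ for this $m$. In particular,*
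$$\theta_{\rm null}^{g-1}\subsetneq\theta_{\rm null}.$$

The divisor $\theta_{\rm null}\subset\mathcal A_g$ is irreducible. This is due to Freitag [Fr, p. 88] for $g\ge3$, and for $g=2$ the divisor is the locus of products of elliptic curves. Since $\theta_{\rm null}^{g-1}$ is locally a finite union of sets defined by two equations, Theorem 1 has the usual consequence.

**Corollary 2.** *Every component of $\theta_{\rm null}^{g-1}$ has codimension two in $\mathcal A_g$.*

Irreducibility serves only to pass from one ppav to the general one, as it does in [GSM]. The proof of Theorem 1 does not use it.

### Previous results

The strict inclusion is the main theorem of Grushevsky and Salvati Manni [GSM, Theorem 3]. I know of two earlier proofs.

* Debarre [D1] stated that the theta divisor of a general member of $\theta_{\rm null}$ has a single singular point, an ordinary double point. The reference he gave does not yield this. His repaired argument is an induction on $g$ that rests on the analysis of rank one degenerations in [D1]. See [GSM, Remark 6] and the erratum [D2].
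* The proof in [GSM] uses Mumford's partial compactification of $\mathcal A_g$ and his description of the boundary of $\theta_{\rm null}$ [M2]. The heat equation turns the Hessian into a bordered Hessian in dimension $g-1$. Its determinant detects ramification of the Gauss map, as de Jong also showed [dJ]. The proof concludes with the theorem that the Gauss map of an irreducible theta divisor is generically finite.

The paper [GSM] goes on to prove $\theta_{\rm null}^{g-1}\subset N_0'$. Here $N_0'$ is the closure of the locus of ppavs whose theta divisor is singular at a point that is not two-torsion. Smith and Varley [SV1, SV2] and Farkas, Grushevsky, Salvati Manni and Verra [FGSV, §2] gave other proofs of this inclusion. These later papers take as known that the general double point is ordinary.

### What is new

The statements in this note are known. The contribution is the proof of Theorem 1, which is complete in Section 2. It is a direct construction, uniform in $g$, in which the limiting Hessian is an explicit diagonal matrix. It needs no compactification, Gauss map, heat equation or induction, and it quotes no result about theta divisors.

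Sections 3 and 4 are independent complements. Section 3 obtains the uniqueness of the singular point from the same construction. Section 4 deduces the inclusion in $N_0'$ from Corollary 2, without the bound on the locus of points of higher multiplicity used in [GSM, Lemma 9] and [FGSV].

### Sources of the ideas

It is classical that theta series degenerate to finite sums over Delaunay polytopes; see [M1] and [AFMS, Theorem 3]. We apply this to the cross-polytope in the lattice $D_g$ [CS, Ch. 4, §7]. For $g=3$ this is the octahedron, which appears in [AÇSS]. Lemma 4 adapts the heat equation argument of Andreotti and Mayer [AM]. Treating the result of Section 4 as a local statement about families of even functions is the approach of Smith and Varley [SV2].

## 2. Proof of Theorem 1

Let
$$L=\{n\in\mathbb Z^g:\ n_1+\dots+n_g\text{ is even}\},$$
and let $M$ be the matrix whose columns are the basis $2e_1,\ e_2-e_1,\ \dots,\ e_g-e_1$ of $L$. For a complex symmetric matrix $X$ and a large real number $t$, put
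$$
\tau=M^T(X+itI)M\in\mathcal H_g,\qquad z=M^Tw,\qquad q=e^{-\pi t}.
$$
Let $m=[\varepsilon,\delta]$ be even. Substituting $n=Mp$ in the theta series gives
$$
\theta_m(\tau,z)=\sum_{n\in C}\chi(n)\,q^{|n|^2}e^{\pi i\,n^TXn+2\pi i\,n\cdot w},
\tag{1}
$$
where $C=L+M\varepsilon/2$ and $\chi(n)=(-1)^{\delta\cdot M^{-1}n}=\chi(-n)$.

Divide (1) by the lowest power of $q$ occurring in it, and call the result $F_m(q,X,w)$. The exponents $|n|^2$ differ by integers, so $F_m$ is holomorphic in a neighbourhood of $\{q=0\}$. At $q=0$ only the shortest vectors of $C$ contribute.

**Step 1: the double point.** Take $m_0=[e_1,0]$. Then $C=e_1+L$ consists of the integer vectors with odd coordinate sum. Its shortest vectors are $\pm e_1,\dots,\pm e_g$, so
$$
F_{m_0}(0,X,w)=2\sum_{j=1}^g e^{\pi iX_{jj}}\cos 2\pi w_j .
\tag{2}
$$
Choose a symmetric matrix $X^0$ whose diagonal satisfies
$$\big(e^{\pi iX^0_{11}},\dots,e^{\pi iX^0_{gg}}\big)=(1-g,1,\dots,1).$$
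At $(q,X,w)=(0,X^0,0)$, formula (2) gives
$$
F_{m_0}=0,\qquad
\frac{\partial F_{m_0}}{\partial X_{11}}=2\pi i(1-g)\ne0,\qquad
\operatorname{Hess}_wF_{m_0}=-8\pi^2\operatorname{diag}(1-g,1,\dots,1).
$$
By the implicit function theorem there are symmetric matrices $X(q)$, tending to $X^0$ as $q\to0$, with $F_{m_0}(q,X(q),0)=0$. By continuity the Hessian remains invertible. So for small $q>0$ the corresponding period matrix $\tau(q)$ satisfies
$$\theta_{m_0}(\tau(q),0)=0,\qquad \det H_{m_0}(\tau(q))\ne0 .$$

**Step 2: the other theta constants.** The off-diagonal entries of $X^0$ are still free. By continuity, it suffices to choose them so that $f_m:=F_m(0,X^0,0)$ is nonzero for every even $m\neq m_0$. There are three cases.

* If $\varepsilon=0$, then $C=L$ and $f_m=1$.

* If $\varepsilon=e_1$, then $\delta_1=0$, $\delta\neq0$ and $\chi(e_j)=(-1)^{\delta_j}$. Hence
$$f_m=2\Big(1-g+\sum_{j\ge2}(-1)^{\delta_j}\Big)<0.$$

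* Otherwise $C$ is one of the two cosets of $L$ in $\mathbb Z^g+\frac12\sum_{j\in J}e_j$, for some nonempty $J\subset\{1,\dots,g\}$. Its shortest vectors have the form $n=\frac12\sum_{j\in J}\pm e_j$, because changing one sign switches the coset. The products $n_jn_k$ with $j<k$ determine such a vector up to sign, and $n$ and $-n$ contribute equal terms. So, as a function of the off-diagonal entries of $X^0$, the sum $f_m$ is a nontrivial linear combination of distinct exponentials. It is therefore not identically zero.

Thus any off-diagonal entries outside the zero sets of finitely many nonzero entire functions will do. ∎

## 3. The double point is the only singular point

**Theorem 3.** *For almost every choice of the off-diagonal entries of $X^0$, and all sufficiently small $q>0$, the theta divisor of $\tau(q)$ has exactly one singular point, and it is an ordinary double point.*

The conclusion says that the singular scheme of the theta divisor is one reduced point. By semicontinuity this is a Zariski open condition on $\theta_{\rm null}$. Since $\theta_{\rm null}$ is irreducible, the condition holds for its general member. This is Debarre's statement quoted in the introduction.

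A *singular zero* of a function is a common zero of the function and its gradient. Call a nonempty set $V\subset\mathbb Z^g$ *small* if it lies in a translate of $\{0,1\}^g$. On a small set each $n_j^2$ agrees with an affine function of $n$. Put
$$P_V(X,w)=\sum_{n\in V}e^{\pi i\,n^TXn+2\pi i\,n\cdot w}.$$

**Lemma 4.** *Fix the diagonal of $X$. For almost every choice of its off-diagonal entries, none of the functions $P_V(X,\cdot)$ with $V$ small has a singular zero.*

*Proof.* First let all entries of $X$ vary. Suppose $w$ is a singular zero of $P_V(X,\cdot)$. This function is not identically zero, so some derivative $Q=\partial_w^\alpha P_V$ has a zero of multiplicity exactly two at $w$, as a function of $w$.

Termwise differentiation shows that $\partial^2Q/\partial w_j\partial w_k$ is a nonzero constant multiple of $\partial Q/\partial X_{jk}$. Hence $d_XQ\ne0$ and $d_wQ=0$ at $(X,w)$. So $(X,w)$ is a smooth point of the hypersurface $\{Q=0\}$, and a critical point of its projection to the space of matrices $X$. There are countably many pairs $(V,\alpha)$, so by Sard's theorem the matrices $X$ that arise in this way form a null set.

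For small $V$, changing the diagonal of $X$ only translates $w$ and multiplies $P_V$ by a nonzero constant. The existence of a singular zero therefore does not depend on the diagonal, and Fubini's theorem finishes the proof. ∎

*Proof of Theorem 3.* Choose $X^0$ to satisfy both Step 2 and Lemma 4. Write $F=F_{m_0}$, $C=e_1+L$ and $T=X(q)+itI$. In the coordinate $w$ the period lattice is $L^*+TL$, where
$$L^*=\mathbb Z^g+\mathbb Z\,(\tfrac12,\dots,\tfrac12).$$
Suppose that, along a sequence $t\to\infty$, the function $F(q,X(q),\cdot)$ has a singular zero $w_t$ that is not a period. We pass to subsequences freely.

Put $c_t=-\operatorname{Im}(w_t)/t$. Since $\operatorname{Im}(T)/t\to I$, we may translate $w_t$ by elements of $TL$ so that $c_t$ converges to some $c\in\mathbb R^g$. If $c\in L$, a further translation makes $c=0$.

For $n\in C$ put $b_t(n)=\lambda_t\,q^{|n|^2}e^{2\pi i\,n\cdot w_t}$, with $\lambda_t>0$ chosen so that $\max_C|b_t|=1$. Then
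$$|b_t(n)|=q^{\,|n-c_t|^2-\operatorname{dist}(c_t,C)^2}.$$
We may assume that $b_t$ converges pointwise to a function $b$. The formula shows that the support $V$ of $b$ is nonempty and consists of points of $C$ nearest to $c$. It also shows that $|b_t(n)|\le q^{|n|^2/2}$ outside a fixed finite set. Hence $\lambda_tqF(q,X(q),w_t+u)$ converges, locally uniformly in $u$, to
$$
\sum_{n\in V}b(n)\,e^{\pi i\,n^TX^0n+2\pi i\,n\cdot u}.
\tag{3}
$$
Thus (3) has a singular zero at $u=0$.

*Case 1: $V$ is small.* Since $|n|^2$ is affine on $V$, each $b_t|_V$ has the form $n\mapsto\beta e^{2\pi i\,n\cdot v}$ with $\beta\in\mathbb C^*$ and $v\in\mathbb C^g$. These functions form a closed subset of $(\mathbb C^*)^V$, being the image of a homomorphism of algebraic groups $(\mathbb C^*)^{g+1}\to(\mathbb C^*)^V$. So $b|_V$ has the same form, and (3) equals $\beta P_V(X^0,v+u)$. This contradicts the choice of $X^0$.

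*Case 2: $V$ is not small.* Then $n_j-n'_j\ge2$ for some $n,n'\in V$ and some $j$. Every $x\in V$ is at least as near to $c$ as the points $x\pm e_j\pm e_k\in C$, so
$$|x_j-c_j|+|x_k-c_k|\le1\qquad\text{for all }k\ne j.$$
This forces $n=c+e_j$ and $n'=c-e_j$. Hence $c\in L$, and so $c=0$.

The product $b_t(e_k)b_t(-e_k)$ does not depend on $k$, and it has a nonzero limit for $k=j$. So all $b(\pm e_k)$ are nonzero, and $e^{4\pi i(w_t)_k}=b_t(e_k)/b_t(-e_k)$ converges in $\mathbb C^*$ for every $k$. After translating by $\mathbb Z^g$, we may therefore assume that $w_t$ converges.

By (2), the limit $w$ is a singular zero of
$$(1-g)\cos2\pi w_1+\cos 2\pi w_2+\dots+\cos2\pi w_g.$$
The vanishing of the gradient makes each cosine $\pm1$. The vanishing of the function then makes them all equal. Thus $w\in L^*$, and after one more translation $w_t\to0$.

The Hessian in Step 1 is invertible. By the implicit function theorem, for small $q$ the function $F(q,X(q),\cdot)$ has only one critical point near $0$. By evenness that point is $0$. So $w_t=0$ for large $t$, a contradiction. ∎

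## 4. The locus where the double point is not ordinary

**Theorem 5.** *Let $m$ be even and $\theta_m(\tau_0,0)=0$. Then $\det H_m(\tau_0)=0$ if and only if $(\tau_0,0)$ is a limit of points $(\tau,z)$ such that $z\ne0$ is a singular zero of $\theta_m(\tau,\cdot)$.*

*Proof.* Let $N=\dim\mathcal H_g$. By evenness, the analytic set
$$K=\{\nabla_z\theta_m=0\}\subset\mathcal H_g\times\mathbb C^g$$
contains $K_0=\{z=0\}$. Let $K_1$ be the closure of $K\setminus K_0$. It is a union of irreducible components of $K$, and $K$ is defined by $g$ equations. So $K_1$ has dimension at least $N$ at each of its points.

By the implicit function theorem, $K_1$ contains no point $(\tau,0)$ with $\det H_m(\tau)\neq0$. This proves the "if" direction.

Now suppose $\det H_m(\tau_0)=0$. By Corollary 2, the set
$$B=\{\tau:\theta_m(\tau,0)=\det H_m(\tau)=0\}$$
has dimension at most $N-2$. In particular $\det H_m\not\equiv0$.

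We claim that $(\tau_0,0)\in K_1$. Otherwise, for all $\tau$ near $\tau_0$, the origin is the only zero of $\nabla_z\theta_m(\tau,\cdot)$ in a fixed small closed ball. By conservation of number (Rouché's theorem in several variables), its multiplicity is independent of $\tau$. But this multiplicity is $1$ exactly when $\det H_m(\tau)\ne0$, which holds for general $\tau$ and fails at $\tau_0$. This proves the claim.

Hence $Z=K_1\cap\{\theta_m=0\}$ contains $(\tau_0,0)$ and has dimension at least $N-1$ there. On the other hand, $Z\cap K_0\subset B\times\{0\}$ has dimension at most $N-2$. So $(\tau_0,0)$ lies in the closure of $Z\setminus K_0$. ∎

To state this in the notation of [GSM], let $\mathcal S$ be the locus of singular points of theta divisors in the universal family $\mathrm{pr}:\mathcal X_g\to\mathcal A_g$. Let $\mathcal S_{\rm null}\subset\mathcal S$ consist of the even two-torsion points, and let $\mathcal S'$ be the union of all the remaining components of $\mathcal S$. A small nonzero $z$ is not a two-torsion point, so Theorem 5 gives, as sets,
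$$
\theta_{\rm null}^{g-1}=\mathrm{pr}(\mathcal S_{\rm null}\cap\mathcal S')\subset\theta_{\rm null}\cap N_0'.
$$
These are Proposition 8 and Corollary 10 of [GSM]. That paper then identifies $\theta_{\rm null}^{g-1}$ with Debarre's locus $R_g$, by combining this equality and Corollary 2 with the description of $R_g$ in [D1]. We have nothing to add to that deduction.
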